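# On the Complexity of Upward-Planar L-Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *upward-planar L-drawing* of a directed acyclic graph (DAG) routes every edge first up from its tail and then sideways into its head, with overlaps allowed and crossings forbidden. Angelini, Chaplick, Cornelsen, and Da Lozzo gave linear-time tests for DAGs with a single source or a single sink that are either embedded, or biconnected and series-parallel. They asked for the complexity of the remaining cases.

We show that an upward-planar embedding is realized by an L-drawing if and only if it avoids one local configuration. For any number of sources and sinks, this gives a linear-time test if an upward-planar embedding is prescribed, and a near-linear-time test if a plane embedding is prescribed. If the embedding is free, the problem is NP-complete already for biconnected DAGs with one source. In contrast, it is solvable in quadratic time for one sink and in polynomial time for any fixed number of sinks. It is also polynomial for all series-parallel DAGs and, more generally, for bounded treewidth.

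## 1 Introduction

A drawing of a DAG is *upward-planar* if its edges rise from tail to head and do not cross. Deciding whether such a drawing exists is NP-complete [12]. The problem is polynomial for plane DAGs [4], single-source DAGs [5], and series-parallel DAGs [9], and when the number of sources or the treewidth is bounded [7].

In an *L-drawing* [2], an edge leaves its tail vertically, bends once, and reaches its head horizontally. Chaplick et al. [6] proved that the plane $st$-graphs with an upward-planar L-drawing are those with a bitonic $st$-ordering, which Gronemann [13] recognizes in linear time.

The work closest to ours is by Angelini et al. [1]. They showed that the plane DAGs with an upward-planar L-drawing are the subgraphs of these $st$-graphs. For DAGs with a single source or sink, they gave linear-time tests when the embedding is fixed and when the DAG is biconnected and series-parallel. They left four cases open: plane DAGs with several sources and sinks and, with variable embedding, general single-source or single-sink DAGs, general series-parallel DAGs, and arbitrary DAGs. We are not aware of later progress on these cases.

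**Our Contribution.** We settle all four. Theorem 3 characterizes the realizable upward-planar embeddings by a forbidden configuration that we call a pincer. It leads to the following bounds for DAGs with $n$ vertices.

| Embedding | DAG | Complexity | Theorem |
|---|---|---|---|
| upward-plane | arbitrary | $O(n)$ | 3 |
| plane | arbitrary | $n\log^{O(1)}n$ | 4 |
| variable | one source, biconnected | NP-complete | 5 |
| variable | one sink | $O(n^2)$ | 8 |
| variable | $k$ sinks | $n^{O(k)}$ | 8 |
| variable | series-parallel | $O(n^4)$ | 8 |
| variable | treewidth $\mathrm{tw}$ | $n^{O(\mathrm{tw})}$ | 8 |

Thus sources and sinks, which are interchangeable for upward planarity, behave very differently here. The last bound is optimal under the Exponential Time Hypothesis. Statements marked with (⋆) are proved in the Appendix.

## 2 Preliminaries

Input graphs are simple, connected, and planar. We assume familiarity with blocks and SPQR-trees; see, e.g., [7].

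**Upward-planar embeddings.** A *plane* graph has a fixed rotation system and a fixed outer face. An upward-planar drawing orders the incoming edges of each vertex from left to right, and likewise the outgoing edges. These orders form an *upward-planar embedding*, and a DAG equipped with one is *upward-plane*. An edge *enters leftmost* (*rightmost*) if it is the leftmost (rightmost) incoming edge of its head.

An *angle* at a vertex is a pair $(e,e')$ of incident edges such that $e'$ follows $e$ counterclockwise. In an upward-planar embedding its *label* $\theta$ is 1 if one edge is incoming and the other outgoing, 2 if the angle lies below a source or above a sink, and 0 otherwise.

**Theorem 1** ([4, 9], see also [7]). *Let $\theta$ be an integer function on the angles of a plane digraph that is odd exactly at the angles between an incoming and an outgoing edge. Then $\theta$ is the labeling of an upward-planar embedding if and only if $\theta\ge0$ and, for all vertices $v$ and faces $f$,*

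$$\sum_{\alpha\text{ at }v}\theta(\alpha)=2,\qquad \sum_{\alpha\text{ in }f}(1-\theta(\alpha))=\begin{cases}2&f\text{ inner,}\\-2&f\text{ outer.}\end{cases}\tag{1}$$

Acyclicity need not be assumed. Indeed, let $\theta_C(v)$ be the total label at $v$ inside a cycle $C$. By (1) and Euler's formula, $\sum_{v\in C}(1-\theta_C(v))=2$, whereas a directed cycle would give 0.

A *plane $st$-graph* is a plane DAG with one source $s$, one sink $t$, and the edge $(s,t)$ on the outer face. We use two known facts.

- **(F1)** Every upward-plane DAG extends to a plane $st$-graph by adding $s$, $t$, and edges [4, 8].
- **(F2)** A plane DAG with a single sink that is not a cut vertex has at most one upward-planar embedding, and it can be found in linear time [5].

**L-drawings.** Vertices have distinct $x$-coordinates and distinct $y$-coordinates. In the embedding of an upward-planar L-drawing, the incoming edges of a vertex are ordered by the $x$-coordinates of their tails. Among its outgoing edges, those bending left come first, by increasing height. Those bending right follow, by decreasing height.

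Let $v_1,\dots,v_d$ be the successors of a vertex from left to right. A *valley* consists of directed paths from $v_i$ to $v_{i-1}$ and from $v_j$ to $v_{j+1}$, where $1<i\le j<d$.

**Theorem 2** ([6, 13]). *A plane $st$-graph admits an upward-planar L-drawing if and only if it has no valley.*

## 3 Upward-Planar L-Drawings – A Local Characterization

A *pincer* in an upward-plane DAG is a pair of edges $e,e'$ with the same tail such that $e$ is left of $e'$, $e$ does not enter rightmost, and $e'$ does not enter leftmost. A *slope function* is a map $\sigma\colon E\to\{-1,0,1\}$ with two properties.

- **(S1)** Along the outgoing edges of a vertex, from left to right, $\sigma$ does not increase and is 0 at most once.
- **(S2)** Edges of slope $1$ enter rightmost, and edges of slope $-1$ enter leftmost.

These conditions are a partial version of the vertex rule of Schnyder woods [18], whose connection to contacts of T-shapes goes back to [11].

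**Theorem 3.** *For an upward-plane DAG $G$, the following are equivalent and can be tested in linear time.*

*(a) $G$ admits an upward-planar L-drawing with the given embedding.*

*(b) $G$ has no pincer.*

*(c) $G$ has a slope function.*

*Proof.* Condition (b) is tested by one scan of the outgoing edges of each vertex.

(a)⇒(b). Let $e=(u,v)$ be left of $e'=(u,w)$. Suppose that $v$ is lower than $w$. Then $e$ bends left. An incoming edge of $v$ to the right of $e$ would have its tail to the right of $u$, so its horizontal segment would cross the vertical segment of $e'$. Hence $e$ enters rightmost. Symmetrically, if $w$ is lower than $v$, then $e'$ enters leftmost.

(c)⇒(b). In a pincer, (S2) gives $\sigma(e)\le0\le\sigma(e')$, contradicting (S1).

(b)⇒(c). At each non-sink, take the first outgoing edge from the left that does not enter rightmost, or the last outgoing edge if there is no such edge. Give it slope 0, the edges to its left slope 1, and the edges to its right slope $-1$. The latter enter leftmost because there is no pincer.

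(b)⇒(a). Take the slopes just constructed. As Gronemann [13] does for $st$-graphs, we connect consecutive successors. For an edge $e=(u,v)$ of slope 1, let $e'=(u,w)$ be its right neighbor at $u$. Add a path $v\to z\to w$ through a new vertex $z$. Its first edge becomes the rightmost outgoing edge of $v$, and its second edge enters $w$ immediately left of $e'$. For edges of slope $-1$, perform the mirrored operation.

We add these paths one at a time. Throughout, the original outgoing edges of a vertex stay consecutive. A new edge is inserted immediately right of an original incoming edge only if that edge has slope at most 0. So edges of slope 1 keep entering rightmost, and symmetrically for slope $-1$.

The new path therefore splits the face $f$ between $e$ and $e'$. One part is the quadrangle $u,v,z,w$ with labels $0,1,1,0$, which satisfies (1) as an inner face. In the other part, the label 0 at $u$ disappears, the label at $v$ drops by one from a positive value, and a label 1 appears at $z$. This part has the same sum in (1) as $f$. By Theorem 1, the graph remains upward-plane.

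Extend the result to a plane $st$-graph by (F1). The quadrangles are bounded by two directed paths, so we may omit any edges added inside them. Finally, subdivide every edge that is neither in $G$ nor equal to $(s,t)$.

Suppose there is a valley at a vertex $u$. Then $v_{i-1}$ and $v_{j+1}$ have in-degree at least two, so $(u,v_{i-1})$ and $(u,v_{j+1})$ both belong to $G$. By (S1), the first has slope 1 or the second has slope $-1$. We have thus added a directed path from $v_{i-1}$ to $v_i$ or from $v_{j+1}$ to $v_j$. It closes a directed cycle with the valley, a contradiction. Theorem 2 now yields the drawing. ∎

For example, the path $a\to v\leftarrow u\to w\leftarrow b$ has an upward-planar embedding with a pincer. If we attach an incoming leaf to $u$ and outgoing leaves to $v$ and $w$, the rotation system forces this pincer. So there is a bimodal plane tree on eight vertices with no upward-planar L-drawing. In [1], such trees were obtained from an asymptotic area bound.

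## 4 General DAGs with Fixed Embedding

A plane DAG can have exponentially many upward-planar embeddings. We describe them by potentials, as is customary for planar flows [17]. Excluding a pincer then turns out to be a difference constraint.

**Theorem 4.** *It can be tested in $n\log^{O(1)}n$ time whether a plane DAG admits an upward-planar L-drawing.*

*Proof.* We first find an integer solution $\theta_0$ of (1) with the correct parities, allowing negative values. Write $\theta_0=\pi+2\xi$, where $\pi\in\{0,1\}$ is the parity. Then (1) prescribes an integer sum of $\xi$ at every vertex and in every face. By Euler's formula, the total over the vertices equals the total over the faces. The angles are the edges of the connected bipartite vertex–face incidence multigraph. So we obtain $\xi$ in linear time by removing the leaves of a spanning tree one by one. All values are $O(n)$.

The medial graph has a node for each edge and an arc from $e$ to $e'$ for each angle $(e,e')$. Its faces correspond to the vertices and faces of the DAG. If $\theta$ is another solution with the correct parities, then $(\theta-\theta_0)/2$ sums to zero around each of these faces, and so it is a potential difference. Hence the solutions are exactly the functions

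$$\theta(e,e')=\theta_0(e,e')+2p(e')-2p(e),\qquad p\colon E\to\mathbb Z.$$

Each condition $\theta(e,e')\ge0$ bounds a difference of two potentials.

Call an edge *critical* if its head has in-degree at least two. Both edges of a pincer are critical. A critical edge between them cannot enter both leftmost and rightmost, so it forms a pincer with one of them. It thus suffices to consider the $O(n)$ ordered pairs of distinct critical edges $e,e'$ with a common tail such that only non-critical outgoing edges lie clockwise between $e$ and $e'$.

For such a pair, let $\beta_1,\dots,\beta_m$ be the angles passed from $e$ to $e'$. Let $(e,g)$ be the angle starting with $e$ at its head, and let $(g',e')$ be the angle ending with $e'$ at its head. The pair is a pincer exactly if all these angles have label 0. We therefore require

$$\theta(e,g)+\sum_i\theta(\beta_i)+\theta(g',e')\ge1.$$

Up to a constant, the left-hand side is twice

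$$\big(p(g)-p(e)\big)+\big(p(e)-p(e')\big)+\big(p(e')-p(g')\big)=p(g)-p(g').$$

By Theorems 1 and 3, a drawing exists if and only if these $O(n)$ difference constraints have an integer solution. After rounding the bounds, this means that the constraint digraph has no negative cycle. That can be tested deterministically in $n\log^{O(1)}n$ time [14]; see also [16]. ∎

## 5 Single-Source DAGs with Variable Embedding

This section is devoted to the following result.

**Theorem 5.** *It is NP-complete to decide whether a biconnected single-source DAG admits an upward-planar L-drawing.*

**Marked edges.** We construct a DAG in which some edges are *marked*, and at the end we subdivide every unmarked edge. Then only marked edges can occur in a pincer. The tail of a marked edge will have an incoming edge. Its head will have an outgoing edge and exactly two incoming edges.

The *value* of a marked edge is 1 if it enters leftmost and 0 if it enters rightmost. An upward-planar embedding has no pincer if and only if

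> (∗) at every vertex, the values of the marked outgoing edges do not decrease from left to right.

The values and their order depend only on the rotation system. Mirroring complements the values and reverses their order.

**Roofs and switches.** A *roof* between $u$ and $v$ is a path $u\to z\leftarrow v$. A *switch* between $u$ and $v$ consists of the two paths

$$u\to p\to a\leftarrow p'\leftarrow v,\qquad u\to q\to b\leftarrow q'\leftarrow v,$$

an edge between $p$ and $q$, and an edge between $p'$ and $q'$. In each of the triangles $upq$ and $vp'q'$, we mark the transitive edge.

Together with an edge $uv$ representing the rest of the graph, a switch is a subdivided triangular prism. It therefore has two embeddings, and the triangles are faces in both. A marked edge has value 1 exactly if it is the left one of the two switch edges at its tail. So flipping the switch changes both values. Reversing the edge between $p$ and $q$ changes only the value at $u$. Hence we can build switches whose two values are always equal, and switches whose two values always differ.

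**Frames and wires.** A *frame* is a biconnected plane graph with a spanning tree directed away from a root on the outer face.

**Lemma 6** (⋆). *Replace every non-tree edge of a frame by a roof or by a switch in either of its embeddings. The resulting plane digraph is upward-planar, and the root is its only source.*

A *wire* between $x$ and $y$ consists of two switches, one between $x$ and $j$ and one between $j$ and $y$. The *junction* $j$ is a non-root vertex that belongs to no other switch. The marked edges at $x$ and $y$ are the *ends* of the wire. Condition (∗) at $j$ forbids exactly one of the four pairs of values of the ends. By choosing the kinds of the two switches, we can make this any prescribed pair. Mirroring the frame complements the forbidden pair.

**The clause gadget.** This gadget replaces a tree edge $(u,v)$ of a frame. It has new vertices $h,j_1,j_2$ and the tree edges

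$$u\to h,\qquad h\to v,\qquad h\to j_2,\qquad j_2\to j_1.$$

It also has two wires $W_1,W_2$ between $u$ and $v$, with junctions $j_1,j_2$. If we regard switches as edges and add the edge $uv$, we get $K_5$ minus the edge $hj_1$. This graph is planar and triconnected, so it has two embeddings.

In the *normal* embedding, the order at $u$ is $j_1,j_2,h$ from left to right. The two wire ends at $v$ are then left of all other outgoing edges of $v$. In the *mirrored* embedding, they are right of them. We let the wires forbid the following pairs (value at $u$, value at $v$).

| | $W_1$ | $W_2$ |
|---|---|---|
| normal | $(1,0)$ | $(0,0)$ |
| mirrored | $(0,1)$ | $(1,1)$ |

Three external wires are attached. The first ends at $u$, left of the gadget, and we call the value of this end $c_1$. The other two end at $v$, with values $c_2$ and $c_3$ from left to right. These ends are *active* if $c_1=0$, $c_2=1$, and $c_3=0$, respectively.

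**Lemma 7.** *If (∗) holds at all vertices of the gadget, then some external end is active. Conversely, (∗) can be met with any one of the three as the only active end.*

*Proof.* Suppose $(c_1,c_2,c_3)=(1,0,1)$. Since $c_1=1$, both internal wires have value 1 at $u$. In the normal embedding, $c_2=0$ forces both to have value 0 at $v$, which $W_1$ forbids. In the mirrored embedding, $c_3=1$ forces both to have value 1 at $v$, which $W_2$ forbids.

The converse is shown by the following choices.

| $(c_1,c_2,c_3)$ | embedding | $W_1$ | $W_2$ |
|---|---|---|---|
| $(0,0,1)$ | normal | $(0,0)$ | $(1,0)$ |
| $(1,1,1)$ | normal | $(1,1)$ | $(1,1)$ |
| $(1,0,0)$ | mirrored | $(1,0)$ | $(1,0)$ |

∎

*Proof of Theorem 5.* Membership in NP follows from Theorems 1 and 3. We reduce from planar monotone 3-SAT, which is NP-complete [3]. An instance has at most three literals per clause. It comes with a plane incidence graph in which the positive occurrences of each variable are consecutive. By repeating literals along parallel edges, we give every clause exactly three.

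We build a frame in five steps.

1. Subdivide every incidence edge by a junction, and place a *hub* in every face.
2. Joining each junction to the hubs on its two sides would give the subdivided dual, which is connected. Insert only a spanning tree of this graph, directed away from some hub $s$.
3. Give each variable a tree edge from an adjacent hub, placed so that its negative occurrences are left of its positive ones.
4. Give each clause a tree edge from an adjacent hub. Split the clause into a tree edge $(u,v)$, where $u$ keeps the incoming edge and the leftmost occurrence, and $v$ gets the other two occurrences.
5. Triangulate this simple plane graph by adding non-tree edges, and choose an outer face incident to $s$.

Replace the edges from Step 5 by roofs, the subdivided incidence edges by wires, and the edges $(u,v)$ by clause gadgets. At a variable, call the end of a negative occurrence *active* if its value is 1, and the end of a positive occurrence *active* if its value is 0. Each occurrence wire forbids that its clause end is active while its variable end is not.

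The resulting DAG $G$ is biconnected, has the single source $s$, and is constructed in polynomial time. The triangulation, $K_5$ minus an edge, and the prism are triconnected. So, up to mirroring all of $G$, its planar rotation systems arise exactly by flipping clause gadgets and switches.

Suppose that $G$ has an upward-planar L-drawing, so that (∗) holds. Then no variable has both an active negative end and an active positive end. Make a variable true if and only if it has an active positive end. By Lemma 7, every clause has an active end. The other end of that wire is active as well, so its literal is true.

Conversely, take a satisfying assignment. Give all ends at a true variable value 0, and all ends at a false variable value 1. In each clause, make only the end of one true literal active, using Lemma 7. No wire gets its forbidden pair, so the switches can be flipped to satisfy (∗). With the clause gadgets inserted in their chosen embeddings, we still have a frame. Hence the embedding is upward-planar by Lemma 6, and Theorem 3 yields an L-drawing. ∎

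## 6 DAGs with Few Sinks or Small Treewidth and Variable Embedding

We now turn to the tractable cases.

**Theorem 8.** *Whether a DAG admits an upward-planar L-drawing can be tested*

*(i) in $O(n^2)$ time if it has a single sink, and in $n^{O(k)}$ time if it has $k$ sinks;*

*(ii) in $O(n^4)$ time if it has treewidth at most two, in particular if it is series-parallel, and in $n^{O(\mathrm{tw})}$ time if it has treewidth $\mathrm{tw}$.*

The outline, a dynamic program over blocks and SPQR-trees that records how far a component turns, follows [7, 9]. The main new step is a reduction of rigid nodes to 2-SAT.

We use twice an *assignment problem* that also appears in [1]. There are constantly many classes, each demanding exactly one, at least one, or any number of items. Each item must be put into a class from its own list. Grouping items with equal lists gives a flow problem of constant size, so this takes linear time.

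**Representations.** A *representation* is an upward-planar embedding with a slope function. By Theorem 3, our task is to find one. Restricting a representation to a connected subgraph gives a representation.

An edge $e$ uses the *slot* $\sigma(e)$ at its tail and the slot $3+\sigma(e)$ at its head, both modulo 6. The *size* of an angle $(e,e')$ is $3\theta(e,e')+\sigma(e')-\sigma(e)$. By Theorem 1, a representation is the same as a plane embedding with slopes and sizes, where each size is congruent modulo 6 to the difference of the two slots, such that:

- **(R1)** sizes are nonnegative, and size 0 occurs only at odd slots;
- **(R2)** the sizes around each vertex sum to 6;
- **(R3)** the sum of $3-\text{size}$ is $6$ in each inner face and $-6$ in the outer face.

Indeed, (R1) expresses $\theta\ge0$, (S1), and (S2), and the slopes cancel in (R2) and (R3).

Suppose that a vertex $x$ has exactly one angle in the outer face, its *outer angle*. Starting after this angle, go counterclockwise around $x$ and give the edges integer *positions*. The first position is congruent to the slot of the first edge, and the increments are the sizes. The *span* $I_x$ is the interval from the first to the last position. It is defined up to shifts by multiples of 6. A *slot set* $U_x$ contains all slots used at $x$ and only residues of points of $I_x$. It is *exact* if it contains only used slots.

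**Cut vertices.** We try every edge as an edge of the outer face and root the block tree at its block. Let $B$ be a block, and let $x$ be a vertex of $B$ other than its parent cut vertex. A *piece* at $x$ is a child block at $x$ together with all its descendants. The *types* of a piece are the pairs $(I_x,U_x)$ of its representations with $x$ on the outer face. If a piece has no type, we reject the current root.

A set $U\subseteq\mathbb Z_6$ is *admissible* at $x$ if the pieces at $x$ can be ordered and given types $(I^1,U^1),(I^2,U^2),\dots$ with the following property. For each $j$, no slot in $U\cup U^1\cup\dots\cup U^{j-1}$ is congruent to an interior point or an even endpoint of $I^j$. Subsets of admissible sets are admissible. A representation of $B$ is *admissible* if the used slots form an admissible set at each such $x$.

**Lemma 9.** *Let $e$ be an edge of $B$. A representation of $B$ with $e$ on the outer face extends to all descendants of $B$, keeping $e$ on the outer face, if and only if it is admissible. Given the types, the admissible sets at $x$ can be computed in time linear in the number of pieces at $x$.*

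*Proof.* Given an extension, order the pieces at $x$ so that each precedes those it encloses. Then $B$ and the earlier pieces lie in the outer angle of the $j$th piece, and (R1) gives admissibility.

Conversely, insert the pieces in the given order. Each span fits into an angle of the graph built so far, in accordance with (R1) and (R2). Let this angle have size $a$, and let the outer angle of the piece have size $b$. The two new angles have total size $a+b-6$. So the sum in (R3) changes by
$$-6-(3-a)-(3-b)+\big(6-(a+b-6)\big)=0.$$

To test a set $U$, try the constantly many chains $U=V_0\subsetneq\dots\subsetneq V_m\subseteq\mathbb Z_6$. Each step of the chain needs exactly one piece. Every other piece must be insertable at some $V_i$ without adding a slot. This is an assignment problem. ∎

We process the blocks bottom-up. For a non-root block $B$, we try every edge at its parent cut vertex as the *reference edge* $e$. For the root block, $e$ is the edge chosen above. Call a representation of $B$ *relevant* if it is admissible and has $e$ on the outer face. By Lemma 9, it suffices to find the spans and slot sets at the ends of $e$ in relevant representations. This is trivial if $B$ is a single edge.

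**Signatures.** Root the SPQR-tree of $B$ at $e$, make the S-nodes binary, and regard $B$ as the parallel composition of $e$ and the rest. We call the pertinent graph of a node a *component*, and we omit the parent edge from skeletons.

Let $H$ be a component, represented with its poles $u,v$ on the outer face. The *turn* of a path is the sum of $a-3$ over its inner vertices, where $a$ is the total size on the right of the path.

**Lemma 10** (⋆). *Let $P$ be a path from $u$ to $v$ in $H$, not necessarily directed. Let its first edge have position $p$ at $u$ and its last edge position $q$ at $v$. Then $\tau=\operatorname{turn}(P)+p-q$ does not depend on $P$.*

The *signature* of the representation is $(I_u,U_u,I_v,U_v,\tau)$. Exchanging the poles negates $\tau$. Up to shifts of the spans, which change $\tau$ accordingly, there are $O(|H|)$ signatures. We compute a set $\Sigma(H)$ with two properties:

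- Each member is the signature of a representation of $H$ that is admissible at all non-poles.
- It contains the signature, with exact slot sets, induced by each relevant representation of $B$.

Fix an embedding of a skeleton and a signature for each child. For a skeleton angle $(H,H')$ at $x$, write its size as
$$\min I_x(H')-\max I_x(H)+\omega,$$
where the *offset* $\omega$ is a multiple of 6. The children combine to a representation that is admissible at all non-poles provided that:

- **(G1)** these sizes satisfy (R1);
- **(G2)** the offsets around each skeleton vertex sum to 6;
- **(G3)** walking around a skeleton face with the face on the left, $\sum\tau+\sum(3-\omega)$ is $6$ for an inner face and $-6$ for the outer face;
- **(G4)** at each non-pole, the union of the slot sets is admissible.

For exact slot sets these conditions are also necessary. To see (G3), note that a child traversed from $x$ to $y$ contributes the turn of its left boundary to (R3). This turn is $\tau-\max I_x+\min I_y$, and the span endpoints cancel against those in the adjacent angles.

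**Lemma 11** (Series and Parallel Composition). *An S-node with children $H_1,H_2$ can be processed in $O(|\Sigma(H_1)|\,|\Sigma(H_2)|)$ time. At a P-node, a given signature can be tested in time linear in the number of children.*

*Proof.* At an S-node, try all pairs of signatures and the constantly many sizes at the common pole.

At a P-node, shift the spans of the children so that all inner angles have offset 0. Then (G3) says that every child has the prescribed $\tau$. By (G1), the spans at $u$ follow each other in increasing order from one end of $I_u$ to the other, and the spans at $v$ do so in decreasing order in $I_v$. Consecutive spans may share only an odd endpoint. The slot sets must be contained in the prescribed ones.

Ignoring repetitions, there are constantly many such sequences of pairs of spans. A pair can be repeated only if both spans are single odd points, and then arbitrarily often. So each sequence gives an assignment problem. ∎

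**Lemma 12** (Rigid Composition, Treewidth). *An R-node can be processed in $n^{O(\mathrm{tw})}$ time.*

*Proof.* Try both embeddings of the skeleton and every target signature. Add the parent edge. The target prescribes the slots and sizes at the two outer angles, bounds the slot sets at the poles, and prescribes the turns along the two faces at the parent edge.

The skeleton is now a triconnected minor of the input. So we can compute a sphere-cut decomposition of width $O(\mathrm{tw})$ in polynomial time [10]. This is a recursive bipartition of the edges in which each part is bounded by a closed curve that meets the graph only in $O(\mathrm{tw})$ vertices. Thus a part shares $O(\mathrm{tw})$ vertices, angles, and faces with its complement.

For each part, consider the choices of signatures and sizes that satisfy all conditions lying inside it. We record:

- the slot at each shared angle;
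- the partial sum (R2) and the union of the slot sets at each shared vertex;
- the partial sum (R3) in each shared face.

The remaining conditions depend only on this record. All sums are $O(n)$, so there are $n^{O(\mathrm{tw})}$ records. Two parts are merged by trying all pairs of records and all sizes of the angles between them. ∎

**Few sinks.** We first apply the expansion of [5]. Each vertex $x$ is replaced by an edge $(x^-,x^+)$, where $x^-$ takes the incoming and $x^+$ the outgoing edges. This preserves the upward-planar embeddings, their pincers, and the number $k$ of sinks. So we may assume that every vertex has at most one incoming or at most one outgoing edge, and that all sinks have degree one. If $k=1$, the edge at the sink is always on the outer face, and we use it as the only root.

**Lemma 13** (Rigid Composition, Few Sinks). *An R-node can be processed in $n^{O(k)}$ time. If $k=1$, constantly many signatures per component suffice, and the time is linear in the size of the skeleton.*

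*Proof.* Call a child *plain* if none of its non-poles is a sink of $B$. Call a piece at $x$ *plain* if $x$ is its only sink. A skeleton vertex is *special* if it is a pole of the R-node, a sink of $B$, a pole of a non-plain child, or has a non-plain piece. The other skeleton vertices are *ordinary*.

A non-plain piece contains a sink of the input. A sink of $B$ other than the parent cut vertex is a sink of the input or has a non-plain piece. Hence there are $O(k)$ special vertices. We try both embeddings of the skeleton.

*Step 1: Fixing turns and offsets.* In each child $H$, choose a path $P_H$ between the poles. If $H$ is plain and has an edge leaving a pole, take a directed path from that pole to the other.

Otherwise, select one outgoing edge at every non-pole that has one. This gives a forest of in-trees rooted at the poles and the sinks. Let $P_H$ meet each tree in at most one subpath of that tree. Then $P_H$ has no more inner sinks than $H$ has non-pole sinks.

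Let $M$ be the union of these paths, a subdivision of the skeleton. Every ordinary vertex has an outgoing edge in $M$, so $M$ has $O(k)$ sinks. By (F1), each upward-planar embedding of $M$ extends to a single-sink DAG by adding a new sink and one outgoing edge per old sink. There are $n^{O(k)}$ such plane extensions. By (F2), we can therefore try all upward-planar embeddings of $M$. Fix one, with labels $\theta$.

For a child $H$ with pole $x$, let $c_x(H)$ be 0 if $P_H$ leaves $x$ and 3 if it enters $x$. In a representation extending the embedding of $M$, shift the spans so that the edge $g$ of $P_H$ at $x$ has position $c_x(H)+\sigma(g)$. The slopes cancel, and we obtain

$$\tau(H)=3\sum(\theta-1)+c_u(H)-c_v(H),\qquad \omega(H,H')=3\theta(H,H')+c_x(H)-c_x(H').\tag{2}$$

Here the sum ranges over the angles on the right of $P_H$. The values in (2) depend only on the embedding of $M$, and by (1) they satisfy (G2) and (G3).

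Give each child the *list* of all shifts of members of $\Sigma(H)$ that have this $\tau$ and spans inside $[-7,10]$. The lists have constant size. It remains to choose an entry from each list subject to (G1) and (G4).

*Step 2: Special vertices.* At a special vertex $x$, guess spans of all incident children that satisfy (G1). Also guess a set containing their slot sets, which must be admissible unless $x$ is a pole of the R-node. The spans follow each other within total length 6, so there are $n^{O(1)}$ guesses per vertex. Delete the entries that disagree with the guess. Together with (2), the guesses at the poles determine the resulting signature.

*Step 3: Ordinary vertices.* Let $x$ be ordinary and let $H$ be a child at $x$. In a relevant representation, the span of $H$ is restricted as follows, and we delete all entries violating this.

- If $H$ has no edge leaving $x$, then an outgoing edge of $x$ lies in the outer angle of $H$. Hence $I_x(H)\subseteq[2,4]$.
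- Otherwise, any two edges of $H$ leaving $x$ start directed paths to the other pole, and these paths enclose the angles between the two edges. So all outgoing edges have positions in $[-1,1]$, and $I_x(H)\subseteq[-4,4]$. If $H$ has no edge entering $x$, then $I_x(H)\subseteq[-1,1]$.

We claim that, after further deletions, (G1) and (G4) at $x$ take the following form. Each child has at most two mutually exclusive *properties* that its entry may have at $x$. Each condition demands a property, or at least one of two properties. Recall that at least three children meet at $x$.

*Case A: $x$ has at least two outgoing edges.* Then $x$ has at most one incoming edge. Let $H_1,\dots,H_d$ be the children with outgoing edges, from left to right, so $d\ge2$. The offsets between them are 0. Thus (G1) forces $\max I_x(H_i)\le1$ for $i>1$ and $\min I_x(H_i)\ge-1$ for $i<d$. After the corresponding deletions, (G1) holds between $H_i$ and $H_{i+1}$ if and only if

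$$\min I_x(H_i)=1\quad\text{or}\quad\max I_x(H_{i+1})=-1.$$

The properties "minimum 1" and "maximum $-1$" are exclusive. The remaining angles at $x$ have positive size because at most one child has an incoming edge. Condition (G4) always holds: if $x$ has a piece, then that piece contains the only incoming edge of $x$ and no other edge at $x$.

*Case B: $x$ has at most one outgoing edge.* Let $H_0$ be the child containing it. Let $H_1,\dots,H_d$ be the other children from left to right, so $d\ge2$. Condition (G1) forces

$$I_x(H_0)\subseteq[-3,3],\quad I_x(H_1)\subseteq[2,3],\quad I_x(H_d)\subseteq[3,4],\quad I_x(H_i)=\{3\}\ \ (1<i<d).$$

After the corresponding deletions, (G1) says just two things. If $H_1$ uses slot 2, then $\max I_x(H_0)\le1$. If $H_d$ uses slot 4, then $\min I_x(H_0)\ge-1$.

The vertex $x$ is topmost in each of its pieces, so their spans lie in $[2,4]$. The span $[2,4]$ itself is unusable because $B$ has an edge entering $x$. Hence admissibility depends only on which of the slots 2 and 4 occur. Call $X\subseteq\{2,4\}$ *tolerated* if $X\cup\{3\}$ is admissible.

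Say that $H_1$ *yields* if it avoids slot 2, and that $H_d$ *yields* if it avoids slot 4. If $H_0$ has no edge entering $x$, then (G1) holds, and (G4) is a monotone condition on these two properties. It therefore has the claimed form.

Otherwise, put $X=U_x(H_0)\cap\{2,4\}$ and delete the entries of $H_0$ for which $X$ is not tolerated. Say that $H_0$

- *yields left* if $\max I_x(H_0)\le1$ and $X\cup\{2\}$ is tolerated;
- *yields right* if $\min I_x(H_0)\ge-1$ and $X\cup\{4\}$ is tolerated.

These properties are exclusive, since an incoming edge has no position in $[-1,1]$. Now (G1) and (G4) are together equivalent to

$$(H_1\text{ yields}\ \vee\ H_0\text{ yields left})\ \wedge\ (H_d\text{ yields}\ \vee\ H_0\text{ yields right}).$$

This proves the claim.

*Step 4: Reduction to 2-SAT.* Introduce a variable for each property, meaning that the property is required. Take the clauses from Step 3. For each child, forbid requiring both properties at the same pole. Also forbid every set of at most one property per pole that no entry of its list has. Each of these clauses has at most two literals.

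A satisfying assignment gives every child an entry with all required properties. Conversely, a valid choice of entries gives a satisfying assignment. The formula has size linear in the skeleton and is solved in linear time. This proves the bound $n^{O(k)}$.

*Step 5: A single sink.* Let $k=1$. The only sink of $B$ is its parent cut vertex $r$, which is an end of the reference edge. All components and pieces are plain, so only the two poles are special.

Each path $P_H$ is directed or consists of two directed paths from a common source. The first formula in (2) holds for every component, so only constantly many signatures need to be kept. We may also shorten each $P_H$ to one or two edges.

If $M$ has one sink, (F2) gives its embedding. Otherwise both poles $u,v$ are sinks of $M$, and hence of the component. Directed paths from them towards $r$, followed until they meet, run outside the component. So the embedding of $M$ induced by a relevant representation extends by one of $u\to v$, $v\to u$, and $u\to z\leftarrow v$, routed on one of two sides. By (F2), there are at most six candidates, found in linear time.

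At a pole with two children, Step 2 makes only constantly many guesses. At a pole with at least three children, we guess only the slot set and the two positions next to the outer angle. We then apply Step 3 without (G4). The restrictions on spans remain valid; at $r$ this is because $r$ is topmost in $B$. If $H_0$ is absent in Case B, no clause is needed. Altogether we solve constantly many 2-SAT instances. ∎

*Proof of Theorem 8.* Correctness and the bounds $n^{O(k)}$ and $n^{O(\mathrm{tw})}$ follow from Lemmas 9 and 11–13.

With a single sink there is one root, and a block $B$ takes $O(|B|)$ time per reference edge. The total is $O(n^2)$.

With treewidth at most two there are no R-nodes. For a fixed reference edge, the products $|H_1||H_2|$ over all S-nodes sum to $O(|B|^2)$, and the P-nodes take $O(|B|^2)$ time as well. Summing over blocks, reference edges, and roots gives $O(n^4)$. ∎

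The dependence on treewidth cannot be improved substantially. After subdividing every edge of a DAG, no embedding has a pincer. So the subdivision has an upward-planar L-drawing if and only if the DAG is upward-planar, and its treewidth is no larger. Jansen et al. [15] proved that upward planarity is W[1]-hard for treewidth and, under the Exponential Time Hypothesis, has no $f(\mathrm{tw})\,n^{o(\mathrm{tw})}$ algorithm. Both statements therefore hold for upward-planar L-drawings.

## 7 Conclusion and Future Work

Pincers are the only obstruction to turning an upward-planar embedding into an L-drawing. This makes every fixed-embedding instance tractable. With a variable embedding, bounding the number of sinks or the treewidth gives polynomial time, while bounding the number of sources does not unless P = NP.

Some questions about running times remain. We do not know whether the problem is fixed-parameter tractable in the number of sinks. It is also open whether all single-sink DAGs can be tested in linear time. For biconnected series-parallel DAGs with one source or one sink, the algorithm of [1] remains faster than ours.

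## A Appendix

### A.1 Deferred Proof from Section 5

*Proof of Lemma 6.* Every vertex except the root has an incoming edge. Suppose first that only roofs are used. The labels at non-root frame vertices are forced, since these have one incoming edge and at least one outgoing edge. Give the root label 2 in the outer face and label 0 elsewhere. Each roof forms a cycle with the tree. Give its top label 0 inside this cycle and label 2 outside.

The non-tree edges form a spanning tree of the dual. So each inner face has exactly one top with label 0, and the outer face has none. Angles between two incoming edges occur only at tops, and along a face they alternate with the angles between two outgoing edges. For a face with $A$ tops, the sum in (1) is therefore $A+1-(A-1)=2$ if the face is inner, and $(A-2)-A=-2$ if it is outer. Theorem 1 gives an upward-planar drawing.

To turn a roof into a switch, replace it by two nested copies drawn close together. Either copy can be the path through $a$. Place $p,q$ near $u$ and $p',q'$ near $v$, at heights that make the two connecting edges point upward. ∎

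### A.2 Deferred Proof from Section 6

*Proof of Lemma 10.* Let $R$ be the boundary path of $H$ from $u$ to $v$ that has the outer face on its right. By planarity, $P$ visits the common vertices of $P$ and $R$ in the same order as $R$. If $P\ne R$, then $P\cup R$ has an inner face bounded by a subpath $P'$ of $P$ on the left and a subpath $R'$ of $R$ on the right. Let $x$ and $y$ be their common first and last vertex, and let $a$ and $b$ be the sizes of the angles of this face at $x$ and $y$. By (R3),

$$\operatorname{turn}(R')-\operatorname{turn}(P')=a+b.$$

Replace $P'$ by $R'$. If $x\ne u$, the size on the right at $x$ drops by $a$. If $x=u$, the position $p$ drops by $a$. If $y\ne v$, the size on the right at $y$ drops by $b$. If $y=v$, the position $q$ grows by $b$. In all cases $\tau$ is unchanged. Repeating this step turns $P$ into $R$. ∎
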